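\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\Hs}{\mathbb{H}_+^{*}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bw}{\overline{w}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A pole-free half-plane for the Painlev\'e transcendents of the circular Jacobi ensemble}
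\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint moments of characteristic polynomials in the Circular Jacobi Ensemble are governed by a random variable $\sX_1(w)$ with a complex parameter $w$. Bothner and Wei showed that its characteristic function yields a solution of the $\sigma$-Painlev\'e III$'$ equation outside an undetermined set of zeros. We prove that this set is empty for every admissible $w$. In fact the transcendent has no poles in a closed half-plane, and no wider sector is pole-free for all $w$. The underlying non-vanishing theorem holds for the trace of the Hua--Pickrell $\beta$-ensemble, for every $\beta>0$, every matrix size, and in the large-$N$ limit. It implies that all these traces are infinitely divisible, with analytic bell-shaped densities. As applications, we determine the behaviour of the transcendent at infinity and obtain a Painlev\'e III$'$ formula for the limiting joint moments on the whole range of exponents.
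\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hughes \cite{Hu} proposed the joint moments of the characteristic polynomial of a random unitary matrix and its derivative as a model for the corresponding moments of Hardy's function. Their leading coefficients are now known to be moments of a single random variable \cite{AKW}, and to be expressible through the $\sigma$-Painlev\'e III$'$ equation \cite{Bas,ABGS,BW1}. Bothner and Wei \cite{BW2} recently extended part of this picture to the Circular Jacobi Ensemble. This is the law of $N$ angles with density proportional to
\[
\prod_{j<k}\big|\e^{\im\theta_j}-\e^{\im\theta_k}\big|^2\prod_{j=1}^N\big(1-\e^{-\im\theta_j}\big)^{\delta}\big(1-\e^{\im\theta_j}\big)^{\overline\delta},\qquad \Re(2\delta)>-1 .
\]
With $Z(\theta)=\prod_j2\sin\frac{\theta_j-\theta}{2}$, the real form of the characteristic polynomial, the joint moments are
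\[
F_{N,\delta}(s,h):=\E\Big[|Z'(0)|^{2h}|Z(0)|^{2s-2h}\Big].
\]
For non-real $\delta$ the tau-functions which describe $F_{N,\delta}$ are Hankel determinants of a complex weight. Positivity no longer prevents them from vanishing, and the Painlev\'e representations in \cite{BW2} therefore involve exceptional sets of poles. The purpose of this paper is to show that there are no such poles.

\subsection{Background for the exceptional set}

Throughout, $w=a+\im b$ with $a>-\frac12$ and $b\in\R$, and $\beta=2\gamma>0$. Powers take their principal values, $\Delta(x)=\prod_{j<k}(x_k-x_j)$, and
\[
\Hp:=\{z:\Re z>0\},\qquad \Hs:=\{z\neq0:\Re z\geq0\},\qquad \mathbb S:=\CC\setminus(-\infty,0].
\]
The Hua--Pickrell $\beta$-ensemble is the probability measure on $\R^N$ with density proportional to
\begin{equation}\label{HP}
|\Delta(x)|^{\beta}\prod_{j=1}^N(1+\im x_j)^{-w-1-\gamma(N-1)}(1-\im x_j)^{-\bw-1-\gamma(N-1)}.
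\end{equation}
We write $\E_N$ for its expectation and $T=x_1+\dots+x_N$ for the trace. As $N\to\infty$, $T/N$ converges in law to a random variable $\sX^{(\beta)}(w)$; see \cite[Theorem 5.1]{BO} for $\beta=2$, and \cite{AN}, \cite[Proposition 3.7 and Lemma 3.10]{AGS} in general. As in \cite{BW2} we write $\sX_1(w)$ for $\sX^{(2)}(w)$, and we set
\begin{equation}\label{tau}
\tau_w(t):=t\frac{\d}{\d t}\ln\E\Big[\e^{-\frac{\im t}{2}\sX_1(w)}\Big].
\end{equation}
After regrouping the terms of its equation, the main theorem of Bothner and Wei reads as follows.

\begin{theo}[{\cite[Theorem 1.5]{BW2}}]\label{old}
The positive zeros of $t\mapsto\E[\e^{-\frac{\im t}{2}\sX_1(w)}]$ form a discrete set $\mathcal Z_w$. For real $t\notin\{0\}\cup\mathcal Z_w\cup(-\mathcal Z_{\bw})$, the function $\tau=\tau_w$ solves the $\sigma$-Painlev\'e {\rm III$'$} equation
\begin{equation}\label{PIII}
(t\tau'')^2=\big(4(\tau')^2-1\big)(\tau-t\tau')+(2a\tau'+\im b)^2 .
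\end{equation}
Moreover $\tau_w(0)=0$ if $a>0$, and $\tau_w'(0)=-\frac{\im b}{2a}$ if $a>\frac12$.
\end{theo}

For real $w$ the characteristic function is positive \cite{ABGS}, so that $\mathcal Z_w=\emptyset$. For non-real $w$, real zeros are regarded in \cite{BW2} as a genuine possibility. Off the real axis, a discrete exceptional set appears in the Riemann--Hilbert description even for real $w$; see \cite{BW1} and \cite[Remark 2.3]{DSW}.

\subsection{The Painlev\'e equation without an exceptional set}

Our main result is the following.

\begin{theo}\label{main}
Let $w=a+\im b$ with $a>-\frac12$.
\begin{enumerate}
\item[(i)] The set $\mathcal Z_w$ is empty, and $\tau_w$ solves \eqref{PIII} on all of $\R\setminus\{0\}$. Its restriction to $(0,\infty)$ continues to a meromorphic solution on $\mathbb S$ which has no pole in $\Hs$ and satisfies
\[
\Re\big(\tau_w(z)/z\big)<0,\qquad z\in\Hp .
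\]
\item[(ii)] We have $\tau_w(t)\to0$ as $t\to0$. If $a>0$, then $\tau_w\in C^1(\R)$ and $\tau_w'(0)=-\frac{\im b}{2a}$.
\item[(iii)] For every $\eta>0$, as $z\to\infty$ with $|\arg z|\leq\frac\pi2-\eta$,
\begin{equation}\label{infty}
\tau_w(z)=-\frac z2+\bw\sqrt z+\frac{\bw^2}{4}-a\bw+\cO\big(|z|^{-1/2}\big).
\end{equation}
\end{enumerate}
\end{theo}

The condition $a>0$ in (ii) cannot be weakened to $a\ge0$, since $\tau_0(t)=-|t|/2$. For real $w$ and $z\to+\infty$, expansion \eqref{infty} was obtained in \cite{BW1} by nonlinear steepest descent. The next result shows that the half-plane in (i) is the widest sector about the positive axis which is pole-free for all $w$.

\begin{prop}\label{sharp}
For all large real $w$, the function $\tau_w$ has a pair of poles $z_w,\overline{z_w}\in\mathbb S$ such that
\[
\lim_{w\to+\infty}\frac{z_w}{w^2}=\frac{3\sqrt3}{4}\,\im .
\]
\end{prop}

We do not determine the widest pole-free sector for an individual $w$.

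\subsection{The characteristic function for general $\beta$ and $N$}

The absence of poles does not depend on the integrable structure at $\beta=2$. For $t\geq0$ put
\[
\sG_N(t):=\E_N\Big[\e^{-\frac{\im t}{2N}T}\Big]\quad(N\in\mathbb N),\qquad\qquad \sG_\infty(t):=\E\Big[\e^{-\frac{\im t}{2}\sX^{(\beta)}(w)}\Big].
\]

\begin{theo}\label{beta}
Let $\beta>0$, $\Re w>-\frac12$ and $N\in\mathbb N\cup\{\infty\}$. Then $\sG_N$ extends holomorphically to $\mathbb S$, has no zero in $\Hs$, and satisfies
\begin{equation}\label{pick}
\Re\frac{\sG_N'(z)}{\sG_N(z)}<0,\qquad z\in\Hp .
\end{equation}
Moreover $\sG_N\to\sG_\infty$ locally uniformly on $\mathbb S$.
\end{theo}

For $\beta=2$, the $\sigma$-Painlev\'e V transcendent of \cite[Proposition 1.1]{BW2} is $\sigma_N(z;w)=z\frac{\d}{\d z}\ln\sG_N(Nz)$. It therefore has no poles in $\Hp$, and the integration paths in that proposition may be taken along the real axis. In particular the accumulation of poles in $\Hp$, which \cite{BW2} identifies as the obstacle to a large-$N$ Riemann--Hilbert analysis, does not occur.

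Inequality \eqref{pick} has the following probabilistic meaning.

\begin{theo}\label{ID}
Let $\beta>0$, $\Re w>-\frac12$ and $N\in\mathbb N\cup\{\infty\}$. Let $X=T/N$ if $N<\infty$, and $X=\sX^{(\beta)}(w)$ if $N=\infty$. Then $X$ is infinitely divisible, with no Gaussian component and with L\'evy density
\begin{equation}\label{levy}
\nu(x)=\frac1{|x|}\int_{\{y:\,xy>0\}}\e^{-xy/2}\varrho(y)\,\d y,\qquad \varrho(y):=-\frac1\pi\Re\frac{\sG_N'(\im y)}{\sG_N(\im y)}\geq0 .
\end{equation}
Thus $X$ is an extended generalised gamma convolution in the sense of \cite[Chapter 7]{Bon}, and in particular self-decomposable. It has a density which extends holomorphically to $|\Im x|<1$ and is bell-shaped: for each $n\geq0$, the $n$-th derivative changes sign exactly $n$ times.
\end{theo}

For $\sX_1(w)$ we have $\varrho(y)=-\Im\tau_w(\im y)/(\pi y)$, so the L\'evy measure is given by the values of the transcendent on the imaginary axis. For $N=1$ and real $w$, the law \eqref{HP} is Student's distribution. Its infinite divisibility is due to Grosswald \cite{Gr} and its self-decomposability to Halgreen \cite{Ha}. Their route from a zero-free Bessel function to a L\'evy measure is the model for Section \ref{secID}. For $\beta=2$ and real $w$, a smooth density for $\sX_1(w)$ was obtained in \cite{BW1}. Theorem \ref{ID} also shows that $\sX^{(\beta)}(w)$ is never almost surely zero. This was asked in \cite[Remark 1.6]{AGS}, and proved for $\beta=2$, $a>\frac12$ in \cite[Corollary 1.6]{BW2}.

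\subsection{Joint moments in terms of the Painlev\'e transcendent}

In \cite[Proposition 1.7]{BW2} the limiting joint moments are expressed through $\tau_w$ for positive integers $h$. We can now integrate $\tau_w$ along the whole real axis and treat every exponent. With $G$ the Barnes function, let
\[
\mathrm d(s,\delta):=\frac{G(1+\delta+\overline\delta)G(1+\delta+s)G(1+\overline\delta+s)}{G(1+\delta+\overline\delta+2s)G(1+\delta)G(1+\overline\delta)}.
\]

\begin{cor}\label{moments}
Let $\Re(2\delta)>-1$, $s\in\R$ and $w=s+\overline\delta$, with $a=\Re w>-\frac12$. Let $m$ be the largest integer with $2m<2a+1$, and put
\[
g(t):=\Re\exp\bigg[\int_0^t\tau_w(r)\frac{\d r}{r}\bigg],\qquad g_k:=\frac{g^{(2k)}(0)}{(2k)!}\quad(0\leq k\leq m),
\]
with integration along $\R$. Then for every $h\in\CC$ with $-1<\Re(2h)<2a+1$,
\begin{multline}\label{momformula}
\lim_{N\to\infty}\frac{F_{N,\delta}(s,h)}{N^{s^2+s(\delta+\overline\delta)+2h}}
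=-\frac{2}{\pi}\,\mathrm d(s,\delta)\,\Gamma(1+2h)\sin(\pi h)\\
\times\Bigg[\sum_{k=0}^m\frac{g_k}{2k-2h}+\int_0^1\Big(g(t)-\sum_{k=0}^mg_kt^{2k}\Big)\frac{\d t}{t^{2h+1}}+\int_1^\infty g(t)\frac{\d t}{t^{2h+1}}\Bigg],
\end{multline}
where the singularities at $h=0,1,\dots,m$ are removable.
\end{cor}

For $\delta=0$ and $\Re h\geq0$, a formula of this type is \cite[Theorem 1.1]{BW1}.

\subsection{Outline of the paper}

The characteristic function of $T$ is the leading coefficient of the polynomial $\E_N[\e^{-\im tT/2}\prod_j(\zeta-x_j)]$, and the idea is to control all zeros of this polynomial in $\zeta$. In Section \ref{secsys} we derive a linear differential system for it. In Section \ref{seczeros} we show that the zeros, which start at $-\im$ when $t=\infty$, cannot leave the lower half-plane. In particular none escapes to infinity, so the leading coefficient does not vanish. Section \ref{seclimit} treats the large-$N$ limit and completes the proof of Theorem \ref{beta}. Theorems \ref{ID} and \ref{main} are proved in Sections \ref{secID} and \ref{secmain}, and Proposition \ref{sharp} and Corollary \ref{moments} in Section \ref{seclast}. Appendix \ref{app} contains the estimates that are uniform in $N$.

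\section{The characteristic function in terms of a linear differential system}\label{secsys}

In this section $N\in\mathbb N$ is fixed, and we replace $(\bw,w)$ by independent parameters $(u,v)$. Put
\[
W_{u,v}(x):=|\Delta(x)|^\beta\prod_{j=1}^N(1-\im x_j)^{-u-1-\gamma(N-1)}(1+\im x_j)^{-v-1-\gamma(N-1)}.
\]
Since $(x_j-x_k)^2\leq(1+x_j^2)(1+x_k^2)$, we have, locally uniformly in $(u,v)$,
\begin{equation}\label{Wbound}
|W_{u,v}(x)|\leq C\prod_{j=1}^N(1+x_j^2)^{-1-\Re(u+v)/2}.
\end{equation}
For $\Re u,\Re v>-\frac12$, $t\geq0$ and $z\in\mathbb S\cup\{0\}$, define
\[
I_{u,v}(t):=\int_{\R^N}\e^{-\frac{\im t}{2}T}W_{u,v}(x)\,\d x,\qquad
J_{u,v}(z):=\e^{-\frac{Nz}{2}}\int_{\R_+^N}|\Delta(y)|^\beta\prod_{j=1}^N(y_j+z)^uy_j^v\e^{-y_j}\,\d y .
\]
Both are holomorphic in $(u,v)$, and $J_{u,v}$ is holomorphic in $z\in\mathbb S$. For $\Re u,\Re v>0$ we also define
\[
P_{u,v}(\zeta,t):=\int_{\R^N}\prod_{j=1}^N(\zeta-x_j)\,\e^{-\frac{\im t}{2}T}W_{u,v}(x)\,\d x ,
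\]
which is holomorphic in $(u,v)$ by \eqref{Wbound}.

Let $\mathcal V$ be the space of polynomials in $\zeta$ of degree at most $N$. It is preserved by the operators
\begin{equation}\label{ops}
\begin{gathered}
\partial:=\frac{\partial}{\partial\zeta},\qquad M:=N-\zeta\partial,\qquad K:=(1+\zeta^2)\partial-N\zeta,\\
L_{u,v}:=\gamma(\partial^2+M^2-M)+(u+v)M+\im(u-v)\partial .
\end{gathered}
\end{equation}
We study the following equation for a $\mathcal V$-valued function of $z$:
\begin{equation}\label{sys}
z\frac{\partial P}{\partial z}=\Big(L_{u,v}-\frac{\im z}{2}K\Big)P .
\end{equation}
It is derived by Aomoto's method of integration by parts \cite{Ao}. A system of the same kind for the trace of the Jacobi $\beta$-ensemble appears in Forrester and Kumar \cite{FK}.

\begin{lem}\label{ibp}
Let $\Re u$ and $\Re v$ be sufficiently large. Then $P_{u,v}$ solves \eqref{sys} for $z=t>0$. The function
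\[
Q(\zeta,t):=\int_{(1,\infty)^N}|\Delta(q)|^\beta\prod_{j=1}^N(\zeta+\im q_j)\,\e^{-tq_j/2}(q_j-1)^{v-1}(q_j+1)^{u-1}\,\d q
\]
solves \eqref{sys} with $(u,v)$ replaced by $(u',v'):=(-v-\gamma(N-1),\,-u-\gamma(N-1))$.
\end{lem}

\begin{proof}
Let $F$ be a polynomial of degree at most one in each $x_j$, and write $\partial_j=\partial/\partial x_j$. The integral of $\sum_j\partial_j[(1+x_j^2)(\partial_jF)\e^{-\im tT/2}W_{u,v}]$ over $\R^N$ vanishes. Here we use \eqref{Wbound} at infinity and the local integrability of $|x_j-x_k|^{\beta-1}$. As $\partial_j^2F=0$, this says
\begin{equation}\label{aomoto}
\int_{\R^N}\sum_{j}\bigg[\im(u-v)-(u+v)x_j+\beta\sum_{k\neq j}\frac{1+x_jx_k}{x_j-x_k}-\frac{\im t}{2}(1+x_j^2)\bigg](\partial_jF)\,\e^{-\frac{\im t}{2}T}W_{u,v}\,\d x=0 .
\end{equation}
For $F=\prod_j(\zeta-x_j)$ we have $\partial_jF=-F/(\zeta-x_j)$, and hence
\begin{gather}
\sum_j\partial_jF=-\partial F,\qquad\sum_jx_j\partial_jF=MF,\qquad\sum_j(1+x_j^2)\partial_jF=TF-KF,\label{id1}\\
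\sum_{j\neq k}\frac{1+x_jx_k}{x_j-x_k}\partial_jF=-F\sum_{j<k}\frac{1+x_jx_k}{(\zeta-x_j)(\zeta-x_k)}=-\frac12(\partial^2+M^2-M)F .\label{id2}
\end{gather}
Multiplication by $-\frac{\im t}{2}T$ under the integral acts as $t\,\partial/\partial t$, so \eqref{aomoto} becomes \eqref{sys}.

For $Q$, put $x_j=-\im q_j$. The weight $|\Delta(q)|^\beta\prod_j(q_j-1)^{v-1}(q_j+1)^{u-1}$ has the same logarithmic derivatives in the $x_j$ as $W_{u',v'}$, and there are no boundary terms. The same computation therefore applies.
\end{proof}

We now use the basis $f_k:=(\zeta+\im)^{N-k}(\zeta-\im)^k$, $0\leq k\leq N$, of $\mathcal V$. Apply \eqref{id1} and \eqref{id2} with $N-k$ of the $x_j$ equal to $-\im$ and the others equal to $\im$. Since
\[
f_k-f_{k+1}=\frac{2\im f_k}{\zeta+\im},\qquad f_k-f_{k-1}=-\frac{2\im f_k}{\zeta-\im},\qquad 2f_k-f_{k+1}-f_{k-1}=\frac{4f_k}{1+\zeta^2},
\]
we obtain
\begin{equation}\label{tri}
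\begin{gathered}
-\frac{\im}{2}Kf_k=\Big(k-\frac N2\Big)f_k,\qquad L_{u,v}f_k=\lambda_k(f_k-f_{k+1})+\mu_k(f_k-f_{k-1}),\\
\lambda_k:=(N-k)(u+\gamma k),\qquad\mu_k:=k\big(v+\gamma(N-k)\big).
\end{gathered}
\end{equation}
So \eqref{sys} has an irregular singularity of rank one at infinity, with distinct leading eigenvalues. By \cite[Chapter 5, Theorems 2.1 and 4.1]{CL}, on each ray from the origin in $\Hp$ it has a basis of solutions
\begin{equation}\label{basis}
\e^{(k-N/2)z}z^{\lambda_k+\mu_k}\big(f_k+o(1)\big),\qquad z\to\infty,\quad 0\leq k\leq N .
\end{equation}
Call a solution \emph{recessive} on the ray if it is $\cO(\e^{-(N-1)\Re z/2})$ there. The recessive solutions are exactly the multiples of the one with $k=0$.

\begin{prop}\label{winn}
For $\Re u,\Re v>-\frac12$ and $t\geq0$,
\begin{equation}\label{IJ}
I_{u,v}(t)J_{u,v}(0)=I_{u,v}(0)J_{u,v}(t).
\end{equation}
Consequently $\sG_N$ extends holomorphically to $\mathbb S$ by the formula
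\begin{equation}\label{laguerre}
\sG_N(z)=\frac{\e^{-z/2}}{J_{\bw,w}(0)}\int_{\R_+^N}|\Delta(y)|^\beta\prod_{j=1}^N\Big(y_j+\frac zN\Big)^{\bw}y_j^w\e^{-y_j}\,\d y .
\end{equation}
\end{prop}

For $\beta=2$ this is Winn's identity \cite{W}; see also \cite[Proposition 6.2]{BW2}. For general $\beta$ and $w\in\mathbb Z_{\geq0}$, Forrester \cite{F} evaluated $\sG_N$ by means of Jack polynomials.

\begin{proof}
Let $\Re u,\Re v$ be large, and let $\lambda_k',\mu_k'$ be the coefficients \eqref{tri} for $(u',v')$. Then
\[
\lambda'_k=-(N-k)\big(v+\gamma(N-1-k)\big),\qquad\mu_k'=-k\big(u+\gamma(k-1)\big).
\]
Hence $\lambda_k'\mu_{k+1}'=\lambda_k\mu_{k+1}\neq0$ for $k<N$, and $\lambda_k+\mu_k=\lambda'_k+\mu_k'+\kappa$ for all $k$, where $\kappa:=N(u+v+\gamma(N-1))$. Define $Df_k=d_kf_k$ with $d_0=1$ and $d_{k+1}/d_k=\lambda_k/\lambda_k'$. Then $D$ commutes with $K$, and $L_{u,v}=D(L_{u',v'}+\kappa)D^{-1}$. By Lemma \ref{ibp}, both $P_{u,v}$ and $t^\kappa DQ$ solve \eqref{sys}.

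Both are recessive on $(0,\infty)$. For $t^\kappa DQ$ this follows from $Q=\cO(\e^{-Nt/2})$. For $P_{u,v}$, use $T/N$ and the differences $x_j-x_1$ as coordinates, and shift the contour of $T/N$ by $-\im(1-\frac1N)$. The factor $|\Delta|^\beta$ does not depend on $T/N$, and the numbers $1\pm\im x_j$ keep real part at least $\frac1N$. The shift is therefore permitted, a bound of the form \eqref{Wbound} persists, and we gain the factor $\e^{-(N-1)t/2}$.

The two solutions are thus linearly dependent, and we compare their $f_0$-coordinates. From
\[
\zeta-x=\frac{1+\im x}{2}(\zeta+\im)+\frac{1-\im x}{2}(\zeta-\im)
\]
we see that the $f_0$-coordinate of $P_{u,v}$ is $2^{-N}I_{u,v-1}(t)$. After the substitution $q_j=1+2y_j/t$, that of $t^\kappa DQ$ is $2^{\kappa-N}J_{u,v-1}(t)$. Both functions are continuous at $t=0$, so \eqref{IJ} holds for $(u,v-1)$. It extends to the stated range by analytic continuation in $(u,v)$. Finally $I_{\bw,w}(0)$ and $J_{\bw,w}(0)$ are positive, which gives \eqref{laguerre}.
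\end{proof}

The integral $P_{\bw,w}$ diverges when $a\leq0$. The next result provides a substitute for all $w$.

\begin{prop}\label{poly}
For $\Re w>-\frac12$ there is a holomorphic solution $P:\mathbb S\to\mathcal V$ of \eqref{sys}, with $(u,v)=(\bw,w)$, whose coefficient of $\zeta^N$ is $\sG_N(Nz)$ and which is recessive on every ray in $\Hp$. If $a>0$ and $t>0$, then
\begin{equation}\label{twisted}
P(\zeta,t)=\E_N\Big[\e^{-\frac{\im t}{2}T}\prod_{j=1}^N(\zeta-x_j)\Big].
\end{equation}
\end{prop}

\begin{proof}
The operator $L_{u,v}$ does not raise degrees, and $K\zeta^n=(n-N)\zeta^{n+1}+n\zeta^{n-1}$. Hence the coefficients of $\zeta^N,\dots,\zeta^1$ in \eqref{sys} determine all coefficients of a solution, one after another, from its $\zeta^N$-coefficient $\varphi$. Call the resulting polynomial $\mathcal P_{u,v}\varphi$. The coefficient of $\zeta^0$ in \eqref{sys} is then a scalar equation $\mathcal D_{u,v}\varphi=0$. Both $\mathcal P_{u,v}$ and $\mathcal D_{u,v}$ are linear differential operators in $z$, with coefficients polynomial in $u$, $v$ and $1/z$.

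By Lemma \ref{ibp} and \eqref{IJ}, for large $\Re u,\Re v$ and $z>0$,
\[
I_{u,v}(0)\,\mathcal D_{u,v}J_{u,v}=0,\qquad\qquad I_{u,v}(0)\,\mathcal P_{u,v}J_{u,v}=J_{u,v}(0)P_{u,v}.
\]
By analytic continuation the first identity holds for $\Re u,\Re v>-\frac12$ and $z\in\mathbb S$, and the second for $\Re u,\Re v>0$ and $z>0$. So $P:=\mathcal P_{\bw,w}J_{\bw,w}/J_{\bw,w}(0)$ solves \eqref{sys} and satisfies \eqref{twisted}.

For $z\in\Hp$ with $|z|\geq1$ and $y>0$ we have $1\leq|y+z|\leq|z|(1+y)$. Differentiation under the integral then shows that $J_{\bw,w}$ and each of its derivatives are $\cO(|z|^C\e^{-N\Re z/2})$. Hence $P$ is recessive.
\end{proof}

\section{The zeros of the averaged characteristic polynomial}\label{seczeros}

Read in the direction of decreasing $|z|$, equation \eqref{sys} combines a real flow of backward heat type with a M\"obius flow that contracts the lower half-plane towards $-\im$. The use of the backward heat flow to confine zeros goes back to de Bruijn \cite{dB}, and the related noiseless Hua--Pickrell dynamics on the real line is studied by Auer and Voit \cite{AV}. The following is the key step of the paper.

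\begin{prop}\label{stable}
Let $P$ be as in Proposition \ref{poly}. For every $z\in\Hp$, the polynomial $P(\cdot,z)$ has degree exactly $N$, and all its zeros lie in the open lower half-plane.
\end{prop}

\begin{proof}
Fix $|\theta|<\frac\pi2$ and write $p_r(\zeta)=P(\zeta,r\e^{\im\theta})$. As \eqref{sys} is linear and $P\not\equiv0$, no $p_r$ is the zero polynomial. We regard $p_r$ as having $N$ zeros on the Riemann sphere, with $\infty$ counted $N-\deg p_r$ times. These zeros depend continuously on $r$. Since $P$ is recessive, \eqref{basis} shows that they all tend to $-\im$ as $r\to\infty$.

Suppose the assertion fails on this ray, and let $r_0>0$ be the largest $r$ at which it fails. By continuity, all finite zeros of $p_{r_0}$ lie in the closed lower half-plane, and $p_{r_0}$ has a zero $\xi\in\R\cup\{\infty\}$, of multiplicity $n\geq1$ say.

Assume first that $\xi\in\R$. For $(u,v)=(\bw,w)$ the numbers $u+v=2a$ and $\im(u-v)=2b$ are real, so $L_{\bw,w}$ has real coefficients. Equation \eqref{sys} therefore has the form
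\begin{equation}\label{parabolic}
r\frac{\partial p_r}{\partial r}=A\,p_r''+B_r\,p_r'+C_r\,p_r ,
\end{equation}
where $A,B_r,C_r$ are polynomials in $\zeta$ such that
\begin{equation}\label{signs}
A(x)\geq0,\qquad\Im B_r(x)=-\tfrac12\,r\cos\theta\,(1+x^2)<0,\qquad x\in\R .
\end{equation}
Here $A=\gamma(1+\zeta^2)$, but we shall use only \eqref{signs}.

Take a small circle $\Gamma$ about $\xi$ with no other zero of $p_{r_0}$ on or inside it. For $r$ near $r_0$ let
\[
\Sigma(r):=\frac1{2\pi\im}\oint_\Gamma(\zeta-\xi)\frac{p_r'(\zeta)}{p_r(\zeta)}\,\d\zeta .
\]
This is the sum of $\zeta_j-\xi$ over the $n$ zeros $\zeta_j$ of $p_r$ inside $\Gamma$, and it is smooth in $r$. We have $\Sigma(r_0)=0$ and $\Im\Sigma(r)<0$ for $r>r_0$. Thus
\begin{equation}\label{oneside}
\Im\Sigma'(r_0)\leq0 .
\end{equation}
On the other hand, write $p_{r_0}'/p_{r_0}=n/(\zeta-\xi)+\omega(\zeta)$. Here $\omega(\zeta)=\sum_j(\zeta-\zeta_j)^{-1}$ is summed over the finite zeros of $p_{r_0}$ other than $\xi$, so that $\Im\omega(\xi)\leq0$. Near $\xi$,
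\[
\frac{p_{r_0}''}{p_{r_0}}=\frac{n(n-1)}{(\zeta-\xi)^2}+\frac{2n\,\omega(\xi)}{\zeta-\xi}+\cO(1).
\]
Differentiating $\Sigma$, integrating by parts and using \eqref{parabolic}, we get
\[
r_0\Sigma'(r_0)=-\operatorname*{Res}_{\zeta=\xi}\frac{Ap_{r_0}''+B_{r_0}p_{r_0}'}{p_{r_0}}
=-n(n-1)A'(\xi)-2nA(\xi)\omega(\xi)-nB_{r_0}(\xi).
\]
By \eqref{signs}, the first term on the right is real, the second has non-negative imaginary part, and the third has strictly positive imaginary part. This contradicts \eqref{oneside}.

Now let $\xi=\infty$, and put $(\mathcal Rp)(\zeta):=\zeta^Np(-1/\zeta)$. One checks on monomials that
\[
\mathcal RK\mathcal R^{-1}=K,\qquad \mathcal RM\mathcal R^{-1}=\zeta\partial,\qquad \mathcal R\partial \mathcal R^{-1}=\zeta^2\partial-N\zeta .
\]
So $\mathcal Rp_r$ again satisfies \eqref{parabolic} and \eqref{signs}, now with $A=\gamma\zeta^2(1+\zeta^2)$. The map $\zeta\mapsto-1/\zeta$ preserves the lower half-plane and sends $\infty$ to $0$. The preceding argument, applied to $\mathcal Rp_r$ at $\xi=0$, gives the same contradiction.
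\end{proof}

\begin{rem}
The relation $v=\overline u$ matters here. For $N=1$ we have $J_{5,0}(z)=5!\,\e^{-z/2}\sum_{k=0}^5z^k/k!$, which has two zeros in $\Hp$.
\end{rem}

\section{Proof of Theorem \ref{beta}}\label{seclimit}

To pass to the limit we need the following estimates, which are proved in Appendix \ref{app}.

\begin{lem}\label{bounds}
Let $\gamma_0=\min(1,\gamma)$ and $a_\pm=\max(\pm a,0)$. For all $N\in\mathbb N$ the following hold.
\begin{enumerate}
\item[(a)] For $t>0$, $\ |\sG_N(t)|\leq\exp\big(-\frac t2+2a_+\sqrt{t/\gamma_0}\,\big)$.
\item[(b)] For $\eta>0$ and $|\arg z|\leq\pi-\eta$, $\ |\sG_N(z)|\leq\exp\big(-\frac12\Re z+C(1+\sqrt{|z|}\,)\big)$. The constant $C$ depends only on $\beta,\eta,w$ and is locally bounded in $w$.
\item[(c)] For $t>0$, $\ |\partial\sG_N(t)/\partial b|$ is bounded by a constant depending only on $\beta,a,t$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{beta}]
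Let $N<\infty$ and $\varphi(z)=\sG_N(Nz)$. By Proposition \ref{stable}, for $z\in\Hp$ we have $P(\zeta,z)=\varphi(z)\prod_j(\zeta-\zeta_j)$ with $\varphi(z)\neq0$ and $\Im\zeta_j<0$. The coefficient of $\zeta^N$ in \eqref{sys} gives
\[
\frac{\varphi'(z)}{\varphi(z)}=-\frac\im2\sum_{j=1}^N\zeta_j ,
\]
and the right-hand side has negative real part. This is \eqref{pick}.

We have $\sG_N(t)\to\sG_\infty(t)$ for $t>0$. By Lemma \ref{bounds}(b) and Vitali's theorem, $\sG_\infty$ extends holomorphically to $\mathbb S$ and the convergence is locally uniform there. In particular (a) and (b) hold for $N=\infty$. As $\sG_\infty(t)\to1$ for $t\downarrow0$, Hurwitz's theorem shows that $\sG_\infty$ has no zero in $\Hp$. The harmonic function $\Re(\sG_\infty'/\sG_\infty)$ is non-positive on $\Hp$. If it vanished somewhere it would vanish identically, and then $|\sG_\infty(t)|=1$ for all $t>0$, contrary to (a). So \eqref{pick} holds for $N=\infty$.

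Finally let $N\in\mathbb N\cup\{\infty\}$, and suppose that $\sG_N$ has a zero of order $n\geq1$ at $\im y$ with $y\in\R\setminus\{0\}$. Then $(\sG_N'/\sG_N)(\im y+\epsilon)=n/\epsilon+\cO(1)$ as $\epsilon\downarrow0$, which contradicts \eqref{pick}.
\end{proof}

\section{Proof of Theorem \ref{ID}}\label{secID}

Fix $N\in\mathbb N\cup\{\infty\}$ and let $\psi:=-\sG_N'/\sG_N$. By \eqref{pick} and the Herglotz--Nevanlinna representation,
\begin{equation}\label{herglotz}
\psi(z)=c_1z+\im c_0+\int_\R\Big(\frac1{z-\im y}-\frac{\im y}{1+y^2}\Big)U(\d y),\qquad z\in\Hp,
\end{equation}
where $c_1\geq0$, $c_0\in\R$, and $U$ is a positive measure which integrates $(1+y^2)^{-1}$. By Theorem \ref{beta}, $\psi$ is holomorphic at every non-zero point of the imaginary axis. Stieltjes inversion therefore gives $U(\d y)=\varrho(y)\,\d y$ on $\R\setminus\{0\}$.

On the ray $\arg z=\frac\pi3$ we have $\psi(z)=c_1z+o(|z|)$, and so $\ln|\sG_N(z)|=\frac14c_1|z|^2+o(|z|^2)$. Lemma \ref{bounds}(b) forces $c_1=0$. Next, Tonelli's theorem gives
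\begin{equation}\label{thorin}
\frac12\int_\R\ln\big(1+y^{-2}\big)\,U(\d y)=\int_0^1\Re\psi(t)\,\d t=-\ln|\sG_N(1)|<\infty .
\end{equation}
In particular $U(\{0\})=0$. By \eqref{thorin} we may integrate \eqref{herglotz} over $(0,t)$ and obtain
\[
\E\Big[\e^{-\frac{\im t}{2}X}\Big]=\exp\bigg[-\im c_0t-\int_\R\Big(\ln\Big(1+\frac{\im t}{y}\Big)-\frac{\im ty}{1+y^2}\Big)\varrho(y)\,\d y\bigg].
\]
This holds for $t>0$, and by complex conjugation for all real $t$. Now insert Frullani's integral
\[
-\ln\Big(1+\frac{\im t}{y}\Big)=\int_{\{x:\,xy>0\}}\big(\e^{-\im tx/2}-1\big)\e^{-xy/2}\frac{\d x}{|x|}.
\]
Since $\int_0^\infty\min(1,x^2)\e^{-x|y|/2}x^{-1}\d x\leq C\ln(1+y^{-2})$, \eqref{thorin} shows that $\int\min(1,x^2)\nu(x)\,\d x<\infty$. We arrive at the L\'evy--Khintchine formula with L\'evy density \eqref{levy} and no Gaussian term. The functions $x\nu(x)$ and $x\nu(-x)$ are completely monotone on $(0,\infty)$, which is the property characterising extended generalised gamma convolutions.

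By Lemma \ref{bounds}(a), $|\E[\e^{\im\xi X}]|\leq\exp(-|\xi|+C\sqrt{|\xi|})$ for real $\xi$, with $C$ independent of $N$. By Fourier inversion, $X$ has a density which is holomorphic in $|\Im x|<1$ and bounded on $\R$ uniformly in $N$. Kwa\'snicki \cite[Corollary 1.2]{K} proved that a smooth infinitely divisible density is bell-shaped whenever $x\nu(\pm x)$ are completely monotone. This completes the proof.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

From now on $\beta=2$. We write $\sG=\sG_\infty$ and $\tau_w(z)=z\sG'(z)/\sG(z)$ for $z\in\mathbb S$, in agreement with \eqref{tau} on $(0,\infty)$.

\subsection{The equation and the behaviour at the origin}

By \cite[Proposition 6.4]{BW2} (see also \cite{FW}), the function $\tau=z\sG_N'/\sG_N$ satisfies, outside a discrete subset of $\Hp$, the $\sigma$-Painlev\'e V equation
\[
(z\tau'')^2=\big(4(\tau')^2-1\big)(\tau-z\tau')+(2a\tau'+\im b)^2-\frac{2a+4\im b\tau'}{N}(\tau-z\tau')+\frac{(\tau-z\tau')^2}{N^2}.
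\]
By Theorem \ref{beta} these functions are holomorphic on $\Hp$ and converge locally uniformly to $\tau_w$. Hence $\tau_w$ solves \eqref{PIII} on $\Hp$, and so on $\mathbb S$. The characteristic function takes conjugate values at $t$ and $-t$. It therefore has no real zeros, and $\tau_w(-t)=\overline{\tau_w(t)}$, which gives \eqref{PIII} for $t<0$. The remaining claims of (i) are contained in Theorem \ref{beta}.

For (ii), formula \eqref{herglotz} with $c_1=0$ gives
\[
-\tau_w(t)=t\psi(t)=\im c_0t+\int_\R\frac{t(1-\im ty)}{t-\im y}\,\frac{U(\d y)}{1+y^2},\qquad t>0 .
\]
For $t\leq1$ the first fraction has modulus at most $1$, and it tends to $0$ as $t\downarrow0$ when $y\neq0$. Since $U(\{0\})=0$, we get $\tau_w(t)\to0$.

Now let $a>0$. Identity \eqref{aomoto} with $F=T$ and $t=0$ reads $(u+v)\int TW_{u,v}=\im N(u-v)\int W_{u,v}$. It extends analytically to $\Re u,\Re v>0$, and gives $\E_N[T/N]=b/a$. By \cite[Proposition 3.8]{AGS}, $\sup_N\E_N[|T/N|^r]<\infty$ for $1<r<2a+1$. So $\sX_1(w)$ is integrable with mean $b/a$, and $\psi(t)\to\frac{\im b}{2a}$ as $t\downarrow0$. The Schwarz--Pick lemma gives $t|\psi'(t)|\leq\Re\psi(t)\to0$. Hence $\tau_w'(t)=-\psi(t)-t\psi'(t)\to-\frac{\im b}{2a}$. The limit from the left is the same, because $\tau_w'(-t)=-\overline{\tau_w'(t)}$. This proves (ii).

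\subsection{The behaviour at infinity}

Put $\vartheta(z)=\tau_w(z)+\frac z2$. All $\cO$-terms below refer to $z\to\infty$ in closed subsectors of $\Hp$, so they may be differentiated by Cauchy's estimate.\smallskip

\emph{Step 1: an a priori bound.} Let $\mathcal S=\{|\arg z|<\frac{4\pi}5\}$. By Lemma \ref{bounds}(b) there is a constant $C'$ such that
\[
H(z):=C'\big(1+\Re\sqrt z\big)-\tfrac12\Re z-\ln|\sG(z)|
\]
is positive on $\mathcal S$. This function is superharmonic on $\mathcal S$, and by Theorem \ref{beta} it is harmonic on $\Hp$. Let $t>2$. On the circle $|z-t|=t/2$, Harnack's inequality gives $H\geq H(t)/3$. On the same circle the Green function of $\mathcal S$,
\[
\mathfrak g_t(z)=\ln\bigg|\frac{z^{5/8}+t^{5/8}}{z^{5/8}-t^{5/8}}\bigg|,
\]
is at most an absolute constant $C_0$. The minimum principle in the part of $\mathcal S$ outside the circle yields
\[
H(1)\geq\frac{H(t)}{3C_0}\,\mathfrak g_t(1)\geq\frac{2H(t)}{3C_0}\,t^{-5/8}.
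\]
By Harnack's inequality again, $H(z)=\cO(|z|^{5/8})$. A positive harmonic function on $\Hp$ satisfies $|\nabla H|\leq2H/\Re z$, and here $|\nabla H|=|\frac12C'z^{-1/2}-\vartheta/z|$. Hence
\begin{equation}\label{apriori}
\vartheta(z)=\cO\big(|z|^{5/8}\big),
\end{equation}
with a constant controlled by $C'$, $H(1)$ and the subsector.\smallskip

\emph{Step 2: use of the equation.} In terms of $\vartheta$, equation \eqref{PIII} reads
\begin{equation}\label{thetaeq}
(z\vartheta'')^2=4\vartheta'(\vartheta'-1)(\vartheta-z\vartheta')+(2a\vartheta'-\bw)^2 .
\end{equation}
If $\vartheta''\equiv0$, then $\vartheta\equiv0$ by \eqref{apriori} and (ii). In that case $w=0$ by \eqref{thetaeq}, and \eqref{infty} holds. Otherwise we differentiate \eqref{thetaeq} and divide by $2\vartheta''$, to get
\begin{equation}\label{third}
-4z^{3/2}\Big(\frac{\vartheta}{\sqrt z}\Big)'=4\vartheta'(\vartheta-z\vartheta')-2z(\vartheta')^2+2a(2a\vartheta'-\bw)-z(z\vartheta'')' .
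\end{equation}
By \eqref{apriori} the right-hand side is $\cO(|z|^{1/4})$. Integration shows that, for some constant $c$,
\begin{equation}\label{cdef}
\vartheta(z)=c\sqrt z+\cO\big(|z|^{1/4}\big).
\end{equation}
The right-hand side of \eqref{third} is now $\frac12c^2-2a\bw+\cO(|z|^{-1/4})$, so $\vartheta=c\sqrt z+\cO(1)$. A third use of \eqref{third} gives
\[
\vartheta(z)=c\sqrt z+\tfrac14c^2-a\bw+\cO\big(|z|^{-1/2}\big).
\]
Letting $z\to\infty$ in \eqref{thetaeq}, we find $c^2=\bw^2$.\smallskip

\emph{Step 3: the sign of $c$.} Note that $\ln|\e^{z/2}\sG(z)|=2\Re(c\sqrt z)+\cO(\ln|z|)$. If $a=0$, then \eqref{laguerre} gives $|\e^{z/2}\sG(z)|\leq1$ whenever $b\arg z\leq0$. This forces $c=-\im b=\bw$.

Now fix $a\neq0$. For $b=0$ and $t>0$, \eqref{laguerre} gives $a\ln(\e^{t/2}\sG(t))\geq0$, so $c=a$. By Lemma \ref{bounds}(c), $\sG(t)$ is continuous in $b$ for each $t>0$. By Lemma \ref{bounds}(b) and Vitali's theorem, $\sG$ then depends continuously on $b$ in the topology of locally uniform convergence. As $\sG$ has no zeros in $\Hp$, $\vartheta(t)$ is continuous in $b$, and $C'$ and $H(1)$ can be taken locally bounded in $b$. Thus \eqref{cdef} is locally uniform in $b$, and $c$ is a continuous function of $b$. Since $c=\pm\bw$ and $\bw\neq0$, we conclude that $c=\bw$ for all $b$. This proves (iii).\qed

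\section{Proof of Proposition \ref{sharp} and Corollary \ref{moments}}\label{seclast}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $w=a>0$ and $\xi_*=\frac{3\sqrt3}4\im$. The poles of $\tau_w$ are the zeros of $\sG$, and they are symmetric under conjugation. Suppose the claim is false. Then there are an open disc $\mathcal B$ with centre $\xi_*$ and radius less than $1$, and a sequence $a\to\infty$, along which $\sG(a^2\xi)\neq0$ for $\xi\in\mathcal B$. By Theorem \ref{beta} the functions
\[
\Lambda_a(\xi):=a^{-2}\ln\sG(a^2\xi),
\]
chosen real on $(0,\infty)$, are holomorphic on the simply connected domain $\Omega=\Hp\cup\mathcal B$. From \eqref{laguerre} we have $|\e^{z/2}\sG(z)|\leq\e^{|z|/2}\sG(|z|)$ and $\sG(t)\geq\e^{-t/2}$. With Lemma \ref{bounds}(a) and $\sG(t)\leq1$, this gives
\begin{equation}\label{Lbounds}
\Re\Lambda_a(\xi)\leq-\tfrac12\Re\xi+2\sqrt{|\xi|}\quad(\xi\in\Omega),\qquad\qquad-\tfrac12\xi\leq\Lambda_a(\xi)\leq0\quad(\xi>0).
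\end{equation}
So a subsequence converges locally uniformly on $\Omega$ to a holomorphic function $\Lambda$ which obeys \eqref{Lbounds}. Put $\Theta=\xi\Lambda'$ and $p=\Theta'$. By \eqref{Lbounds}, $\Lambda$ is not constant, and $\Theta(\xi)$ cannot have a non-zero limit as $\xi\downarrow0$.

Since $a^{-2}\tau_a(a^2\xi)\to\Theta(\xi)$, dividing \eqref{PIII} by $a^2$ gives $(4p^2-1)(\Theta-\xi p)+4p^2=0$ in the limit. Thus $4p^2\neq1$ on $\Omega$, and
\begin{equation}\label{clairaut}
\Theta=\xi p+\frac{4p^2}{1-4p^2}.
\end{equation}
If $p$ were constant, the limit $\xi\downarrow0$ would force $p=0$, and $\Lambda$ would be constant. So $p$ is not constant, and differentiation of \eqref{clairaut} gives
\begin{equation}\label{alg}
\xi=R\big(p(\xi)\big)\quad(\xi\in\Omega),\qquad R(p):=-\frac{8p}{(1-4p^2)^2}.
\end{equation}
As $\xi\to0$ in $\Hp$, $p(\xi)$ must tend to one of the two zeros $0$ and $\infty$ of $R$, by connectedness. If $p\to\infty$, then $\Theta\to-1$ by \eqref{clairaut} and \eqref{alg}, which is excluded. Hence, near the origin, $p$ is the branch of $R^{-1}$ that vanishes at $0$.

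Now $R(-\im q)=8\im q/(1+4q^2)^2$ maps $0\leq q\leq q_*:=1/\sqrt{12}$ bijectively onto the segment $[0,\xi_*]$, and on this interval $R'(-\im q)$ vanishes exactly at $q_*$. The above branch therefore continues analytically along $[0,\xi_*)$. By the identity theorem it agrees with $p$ immediately to the right of this segment, and so on $[0,\xi_*)\cap\mathcal B$. It follows that $p(\xi_*)=-\im q_*$, so that $R'(p(\xi_*))=0$. But \eqref{alg} implies $R'(p)\,p'=1$ on $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
By \cite[Proposition 2.1 and Lemma 7.1]{BW2}, in the stated range
\[
F_{N,\delta}(s,h)=F_{N,\delta}(s,0)\,\E_N\big[|T/2|^{2h}\big],\qquad\lim_{N\to\infty}\frac{F_{N,\delta}(s,0)}{N^{s^2+s(\delta+\overline\delta)}}=\mathrm d(s,\delta).
\]
Let $Y=\frac12\sX_1(w)$. For $0<\Re(2h)<2a+1$, the moments $\E_N[|T/(2N)|^{2h}]$ converge to $\E[|Y|^{2h}]$, which is finite \cite[Proposition 5.3 and Appendix A]{BW2}. For $-1<\Re(2h)\leq0$ the same follows from convergence in law, because the densities of $T/N$ are uniformly bounded by Section \ref{secID}. The limit in \eqref{momformula} thus equals $\mathrm d(s,\delta)\E[|Y|^{2h}]$, and this is holomorphic in $h$ on the strip $-1<\Re(2h)<2a+1$.

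By Theorem \ref{main}(i), $g(t)=\E[\cos(tY)]$ for all real $t$. Hence $g$ is even and of class $C^{2m}$, and $g(t)-\sum_{k\leq m}g_kt^{2k}=\cO(t^r)$ as $t\downarrow0$ for every $r<2a+1$. By Lemma \ref{bounds}(a), $g$ decays exponentially. So the right-hand side of \eqref{momformula} is holomorphic on the same strip, and it suffices to consider $2h=-\sigma$ with $0<\sigma<1$. For such $h$ the square bracket equals
\[
\int_0^\infty g(t)t^{\sigma-1}\d t=\lim_{\epsilon\downarrow0}\Gamma(\sigma)\,\E\big[\Re(\epsilon-\im Y)^{-\sigma}\big]=\Gamma(-2h)\cos(\pi h)\,\E\big[|Y|^{2h}\big],
\]
by dominated convergence. The reflection formula gives $-\frac2\pi\Gamma(1+2h)\sin(\pi h)\Gamma(-2h)\cos(\pi h)=1$, and \eqref{momformula} follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{bounds}}\label{app}

Here $\beta>0$ is again arbitrary. For non-real $w$ and $z$, the phase of each of the $N$ factors $y_j+z/N$ affects the modulus of the integrand in \eqref{laguerre}, so these phases have to be controlled jointly. We do this with a loop equation, in the manner of Johansson \cite{J}.

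Fix $t>0$ and $c\geq0$. Put $\epsilon=t/N$, $\chi_j=\epsilon/(y_j+\epsilon)\in(0,1)$ and $S=\sum_j\chi_j$. Let
\[
\Xi(t,c):=\int_{\R_+^N}\Phi(y)\,\d y,\qquad\Phi(y):=\e^{cS}|\Delta(y)|^\beta\prod_{j=1}^Ny_j^a(y_j+\epsilon)^a\e^{-y_j},
\]
and write $\langle\cdot\rangle$ for the average with respect to $\Phi/\Xi$. Set $\Xi_0:=J_{\bw,w}(0)=\lim_{t\downarrow0}\Xi(t,0)$. We have
\[
\epsilon\,\frac{\partial\chi_j}{\partial y_j}=-\chi_j^2,\qquad\qquad\epsilon\,\frac{\chi_k-\chi_j}{y_j-y_k}=\chi_j\chi_k .
\]
The integral of $\sum_j\frac{\partial}{\partial y_j}[\epsilon(1-\chi_j)\Phi]$ vanishes, and this gives
\[
\Big\langle\sum_j\chi_j^2+\beta\sum_{j<k}\chi_j\chi_k\Big\rangle=\sum_j\Big\langle\epsilon(1-\chi_j)-a\chi_j(2-\chi_j)+c\chi_j^2(1-\chi_j)\Big\rangle\leq t+(2a_-+c)\langle S\rangle .
\]
The left-hand side is at least $\gamma_0\langle S^2\rangle\geq\gamma_0\langle S\rangle^2$. Therefore
\begin{equation}\label{Sbound}
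\langle S\rangle\leq\sqrt{t/\gamma_0}+(2a_-+c)/\gamma_0 .
\end{equation}

\emph{Proof of} (a). By \eqref{laguerre}, $|\sG_N(t)|\leq\e^{-t/2}\,\Xi(t,0)/\Xi_0$. If $a\leq0$, then $\Xi(t,0)\leq\Xi_0$. If $a>0$, then $t\frac{\partial}{\partial t}\ln\Xi(t,0)=a\langle S\rangle\leq a\sqrt{t/\gamma_0}$. In both cases
\begin{equation}\label{Xibound}
\Xi(t,0)/\Xi_0\leq\exp\big(2a_+\sqrt{t/\gamma_0}\,\big).
\end{equation}

\emph{Proof of} (b). Let $z=t\e^{\im\theta}$ with $|\theta|\leq\pi-\eta$. Then
\[
y_j+\frac zN=(y_j+\epsilon)\big(1+(\e^{\im\theta}-1)\chi_j\big),\qquad\big|\ln\big(1+(\e^{\im\theta}-1)\chi_j\big)\big|\leq C_\eta\chi_j .
\]
With $c=C_\eta|w|$, formula \eqref{laguerre} gives $|\sG_N(z)|\leq\e^{-\Re z/2}\,\Xi(t,c)/\Xi_0$. Since $\frac{\partial}{\partial c}\ln\Xi=\langle S\rangle$ and $2a_-<1$, estimate \eqref{Sbound} yields
\[
\ln\frac{\Xi(t,c)}{\Xi(t,0)}\leq c\sqrt{t/\gamma_0}+\frac{c(1+c)}{\gamma_0}.
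\]
Together with \eqref{Xibound}, this proves (b).\smallskip

\emph{Proof of} (c). Take $c=0$. Then
\[
\sG_N(t)=\e^{-t/2}\,\frac{\Xi(t,0)}{\Xi_0}\Big\langle\prod_j(1-\chi_j)^{\im b}\Big\rangle ,
\]
and $b$ appears only in the exponent. Since $|\ln(1-\chi)|\leq\chi(1-\chi)^{-1/2}$, it suffices to bound $\langle\sum_j\chi_j(1-\chi_j)^{-1/2}\rangle$. As $a>-\frac12$, the integral of $\sum_j\frac{\partial}{\partial y_j}[\epsilon(1-\chi_j)^{1/2}\Phi]$ vanishes. The contribution of $|\Delta|^\beta$ to it is non-negative, because $1-\chi_j$ increases with $y_j$. Hence
\[
\Big\langle\sum_j\chi_j(1-\chi_j)^{-1/2}\Big(\frac{\chi_j}{2}+a(2-\chi_j)\Big)\Big\rangle\leq t .
\]
Finally $\frac\chi2+a(2-\chi)\geq(a+\frac12)-(1-\chi)$, so that
\[
\big(a+\tfrac12\big)\Big\langle\sum_j\chi_j(1-\chi_j)^{-1/2}\Big\rangle\leq t+\langle S\rangle .
\]
Now (c) follows from \eqref{Sbound} and \eqref{Xibound}.\qed

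\begin{thebibliography}{99}

\bibitem{Ao} K. Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987).

\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, \emph{On a distinguished family of random variables and Painlev\'e equations}, Probab. Math. Phys. \textbf{2} (2021); arXiv:2009.04760.

\bibitem{AGS} T. Assiotis, M. A. Gunes and A. Soor, \emph{Convergence and an explicit formula for the joint moments of the Circular Jacobi $\beta$-Ensemble characteristic polynomial}, Math. Phys. Anal. Geom. \textbf{25} (2022); arXiv:2110.05406.

\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren, \emph{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022); arXiv:2005.13961.

\bibitem{AN} T. Assiotis and J. Najnudel, \emph{The boundary of the orbital beta process}, Mosc. Math. J. \textbf{21} (2021).

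\bibitem{AV} M. Auer and M. Voit, \emph{Hua--Pickrell diffusions and differential equations related with pseudo-Jacobi polynomials}, arXiv:2602.14719.

\bibitem{Bas} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J. P. Keating, \emph{A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions}, Nonlinearity \textbf{32} (2019); arXiv:1811.00064.

\bibitem{Bon} L. Bondesson, \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}, Lecture Notes in Statistics \textbf{76}, Springer, 1992.

\bibitem{BO} A. Borodin and G. Olshanski, \emph{Infinite random matrices and ergodic measures}, Comm. Math. Phys. \textbf{223} (2001).

\bibitem{BW1} T. Bothner and F. Wei, \emph{Asymptotic analysis of a family of Painlev\'e functions with applications to CUE derivative moments}, arXiv:2511.18118.

\bibitem{BW2} T. Bothner and F. Wei, \emph{Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations}, arXiv:2608.24423.

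\bibitem{dB} N. G. de Bruijn, \emph{The roots of trigonometric integrals}, Duke Math. J. \textbf{17} (1950).

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw--Hill, 1955.

\bibitem{DSW} D. Dai, H.-H. Sheng and F. Wei, \emph{Toda lattices and isomonodromic tau-functions associated with CUE joint moments}, arXiv:2612.28709.

\bibitem{F} P. J. Forrester, \emph{Joint moments of a characteristic polynomial and its derivative for the circular $\beta$-ensemble}, Probab. Math. Phys. \textbf{3} (2022); arXiv:2012.08618.

\bibitem{FK} P. J. Forrester and S. Kumar, \emph{Differential recurrences for the distribution of the trace of the $\beta$-Jacobi ensemble}, Phys. D \textbf{434} (2022); arXiv:2011.00787.

\bibitem{FW} P. J. Forrester and N. S. Witte, \emph{Application of the $\tau$-function theory of Painlev\'e equations to random matrices: $P_V$, $P_{III}$, the LUE, JUE, and CUE}, Comm. Pure Appl. Math. \textbf{55} (2002).

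\bibitem{Gr} E. Grosswald, \emph{The Student $t$-distribution of any degree of freedom is infinitely divisible}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976).

\bibitem{Ha} C. Halgreen, \emph{Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions}, Z. Wahrsch. Verw. Gebiete \textbf{47} (1979).

\bibitem{Hu} C. P. Hughes, \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, Ph.D. thesis, University of Bristol, 2001.

\bibitem{J} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998).

\bibitem{K} M. Kwa\'snicki, \emph{A new class of bell-shaped functions}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1710.11023.

\bibitem{W} B. Winn, \emph{Derivative moments for characteristic polynomials from the CUE}, Comm. Math. Phys. \textbf{315} (2012).

\end{thebibliography}

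\end{document}
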